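# The Model Complexity of Knowledge and Time under the Clock Semantics

Claude

*Autonomous unpublished manuscript*

## Abstract

Under the clock semantics of knowledge, an agent sees its current observation and the current time, and remembers nothing else. For a fixed temporal-epistemic specification, model checking under this semantics was known to be in PSPACE, while the known lower bounds reach only the individual levels of the polynomial hierarchy. We close this gap: the single formula $\mathsf{AF}\,\mathsf{K}p$, "the agent eventually knows $p$", has a PSPACE-complete model checking problem, even for one agent that observes one bit. Further, we classify the model complexity for every choice of temporal operators. In branching time it is in P, $\Theta_2^p$-complete, or PSPACE-complete. Finally, we show that diagnosing a permanent fault is PSPACE-complete with a clock, although it is tractable both without the clock and with perfect recall.

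## 1 Introduction

Many requirements on distributed systems concern what a component is able to find out. A monitor has to detect faults, a protocol participant may decide only when it is certain, and an eavesdropper must never learn a secret. Such requirements compare an execution with all executions that look the same to some agent. Logics of knowledge and time [6] express them directly. For example, $\mathsf{AF}\,\mathsf{K}p$ says that on every execution there is a moment at which $p$ holds in all situations the agent considers possible.

**Knowledge and Clocks.** Which situations an agent considers possible depends on its memory. Under the *observational* semantics it has only its current observation. Under synchronous *perfect recall* it has its whole sequence of observations. Model checking is then non-elementary [16], with a complexity governed by the alternation of knowledge operators [1].

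The *clock* semantics lies in between: the agent has its current observation and the number of elapsed steps. This suits round-based protocols, in which the passing of time is informative. All three semantics are implemented in the model checker MCK [7].

**Model Complexity.** Specifications are usually short and systems are large. One therefore studies the *model complexity*, where the formula is fixed and only the system is the input. For LTL and CTL without knowledge, this problem is solvable in polynomial time.

Engelhardt, Gammie, and van der Meyden [5] showed that the clock semantics behaves differently. They proved that model checking knowledge and linear time is PSPACE-complete when the formula is part of the input. They also gave, for each level of the polynomial hierarchy, a fixed formula that is hard for this level. Huang and van der Meyden [13] carried the analysis over to branching time. These bounds leave a gap, because they are compatible with every fixed formula having its problem inside the hierarchy. To our knowledge, this gap has remained open since 2007.

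**Our Contribution.** We prove that model checking the fixed formula $\mathsf{AF}\,\mathsf{K}p$ is PSPACE-complete (Theorem 8). It belongs to both the linear-time and the branching-time logic, so this settles the model complexity of both, and of their common extension $\mathrm{CTL}^*\mathrm{K}$. We then determine which temporal operators are responsible (Theorem 12).

| Logic | Temporal operators | Model complexity |
|---|---|---|
| branching time | at most $\mathsf{EX}$ | in P |
| branching time | $\mathsf{EF}$, and possibly $\mathsf{EX}$ | $\Theta_2^p$-complete |
| branching time | any set containing $\mathsf{EG}$ or $\mathsf{EU}$ | PSPACE-complete |
| linear time | at most $\mathsf{X}$ | in P |
| linear time | any set containing $\mathsf{F}$, $\mathsf{G}$, or $\mathsf{U}$ | PSPACE-complete |

The closest earlier technique is due to Göller and Lohrey [8], who found a fixed CTL formula that is PSPACE-hard over one-counter processes. They combine conversion from Chinese remainder representation [3] with the serialisability of PSPACE [2, 11]. We follow the same overall plan: a small automaton accompanies an exponentially long counter of which it sees only residues.

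Our setting imposes two restrictions. Time cannot be counted down in order to test it, and all information about the counter has to pass through one observable bit. We therefore let the system broadcast the counter. Two elementary lemmas replace the two complexity-theoretic tools, so the reduction is self-contained. The first adapts the approximation by sums of fractions used in division algorithms [3, 12]. Our $\Theta_2^p$ classification is related to the bounds of Göller, Mayr, and To [9] for EF over one-counter processes.

## 2 Preliminaries

We write $\{x\}$ for the fractional part of a real number $x$, and $\|x\|$ for its distance to the nearest integer. The $i$-th prime is $\pi_i$; its value is polynomial in $i$. We fix finite sets of agents and of atomic propositions.

**Computational Complexity.** All reductions are polynomial-time many-one reductions. The class $\Theta_2^p$ consists of the problems decidable in polynomial time with logarithmically many queries to an NP oracle. We use two known facts.

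- Deciding the truth of a quantified Boolean formula with a matrix in conjunctive normal form is PSPACE-complete [17].
- A problem $B$ is $\Theta_2^p$-hard if there is a polynomial-time map with the following property [19]. Given 3CNF formulas $\chi_1,\dots,\chi_{2k}$ whose satisfiable members form an initial segment, it returns an element of $B$ exactly if the number of satisfiable members is odd.

**Environments.** An *environment* $\mathcal E$ consists of a finite set $S$ of states, a non-empty set $I\subseteq S$ of initial states, a transition relation in which every state has a successor, a labelling of states with propositions, and an observation function $O_a$ on $S$ for each agent $a$. A *run* is an infinite path starting in $I$. We impose no fairness constraints, which only strengthens the lower bounds.

Let $S_t$ be the set of states that some run visits at time $t$. A *point* is a pair $(s,t)$ with $s\in S_t$. The clock semantics is given by
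$$(s,t)\sim_a(s',t')\quad\text{iff}\quad t=t'\text{ and }O_a(s)=O_a(s').$$

**Logics of Knowledge and Time.** The state formulas $\varphi$ and path formulas $\psi$ of $\mathrm{CTL}^*\mathrm{K}$ are
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf E\psi\mid\mathsf K_a\varphi\mid\mathsf C_G\varphi,\qquad \psi::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi,$$
where $G$ is a non-empty set of agents. The operators $\mathsf A$, $\mathsf F$, and $\mathsf G$ are the usual abbreviations. Propositions and Boolean connectives have their usual meaning, and:

- $(s,t)\models\mathsf E\psi$ if, for some infinite path $s=s_0,s_1,\dots$, the sequence $(s_0,t),(s_1,t+1),\dots$ satisfies $\psi$ in the sense of LTL;
- $(s,t)\models\mathsf K_a\varphi$ if $\varphi$ holds at every point $\sim_a$-related to $(s,t)$;
- $(s,t)\models\mathsf C_G\varphi$ if $\varphi$ holds at every point reachable from $(s,t)$ through the relations $\sim_a$ with $a\in G$.

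We write $\mathcal E\models\varphi$ if $(s,0)\models\varphi$ for all $s\in I$. If there is only one agent, we write $\mathsf K$ for $\mathsf K_a$.

For $T\subseteq\{\mathsf{EX},\mathsf{EF},\mathsf{EG},\mathsf{EU}\}$, the logic $\mathrm{CTLK}(T)$ allows only the temporal operators in $T$. Their duals are available through negation, for instance $\mathsf{AF}\varphi=\neg\mathsf{EG}\neg\varphi$. The linear-time logic LTLK has no path quantifiers. It is read by placing $\mathsf A$ at the front and directly under each epistemic operator. Thus its formula $\mathsf F\,\mathsf Kp$ means $\mathsf{AF}\,\mathsf Kp$.

**Example 1.** Take a state $w$ with a self-loop and observation 1, together with two cycles of lengths 2 and 3. The state $w$ and position 0 of each cycle are initial, and $p$ holds only in $w$. The first cycle shows the observations $1,0$, and the second shows $1,1,0$. Then $(w,t)\models\mathsf Kp$ exactly if $t\equiv5\pmod 6$. Without the clock, the agent in $w$ would never know $p$. With perfect recall, it would know $p$ from time 2 onwards.

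Each formula $\varphi$ gives rise to its own decision problem.

> **Problem:** $\mathrm{MC}(\varphi)$.
> **Input:** An environment $\mathcal E$.
> **Question:** Does $\mathcal E\models\varphi$ hold?

The model complexity of a logic is *$\mathcal C$-complete* if $\mathrm{MC}(\varphi)\in\mathcal C$ for all of its formulas and $\mathrm{MC}(\varphi)$ is $\mathcal C$-hard for at least one of them.

## 3 Basic Properties

Let $n=|S|$, $N=2n^2$, and $\Lambda=\mathrm{lcm}(1,\dots,n)$. Since $\Lambda\le n!$, these numbers have polynomially many bits. For $t$ given in binary, $S_t$ can be computed in polynomial time by repeated squaring of the transition matrix.

Let $W(s,s')$ be the set of lengths of paths from $s$ to $s'$. Let $P(s,s')$ be the set of pairs $(d,c)$ with $d<N$ and $1\le c\le n$ such that some path of length $d$ from $s$ to $s'$ visits a state lying on a closed path of length $c$. The set $P(s,s')$ is computable in polynomial time. The next lemma is a simple form of Chrobak's normal form [4].

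**Lemma 2.** For $e\ge N$, we have $e\in W(s,s')$ if and only if $e\equiv d\pmod c$ for some $(d,c)\in P(s,s')$.

*Proof.* Given such a pair, insert $(e-d)/c$ copies of the closed path.

Conversely, a path of length $e\ge n$ contains a closed subpath of some length $1\le c\le n$. Split the path into two parts at a state of this subpath. If a part has length at least $nc$, it visits the same state at two positions that are congruent modulo $c$. Delete the piece between them. Repeating this makes both parts shorter than $nc$ and preserves the total length modulo $c$. The resulting length is below $N$. ∎

**Lemma 3.** For $t\ge N$, we have $S_t=S_{t+\Lambda}$, and $(s,t)$ and $(s,t+\Lambda)$ satisfy the same state formulas.

*Proof.* Every $c\le n$ divides $\Lambda$, so the first claim follows from Lemma 2. Hence adding $\Lambda$ to the time is a bijection from the points with time at least $N$ to those with time at least $N+\Lambda$. It preserves labels, transitions, and all relations $\sim_a$. The second claim follows because no operator refers to an earlier time. ∎

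## 4 Classification of Model Checking under the Clock Semantics

### 4.1 Eventual Knowledge

The reduction has three ingredients. Cycles of different lengths list all truth assignments in order. A small automaton evaluates a quantified Boolean formula from this list. The knowledge operator then forces a run to read the list correctly.

We begin with the list. Fix $m\ge1$ and put
$$r=2m+2,\qquad M=\pi_1\cdots\pi_r,\qquad H=32r.$$
For $1\le i\le r$, let $c_i$ be the inverse of $M/\pi_i$ modulo $\pi_i$. For $z\ge0$ and $1\le j\le m+1$, define
$$\alpha_{j,i}(z)=\Big\lfloor H\Big\{\frac{4^{j-1}c_iz}{\pi_i}\Big\}\Big\rfloor,\qquad y_j(z)=\Big\{\frac1H\sum_{i=1}^r\alpha_{j,i}(z)\Big\},\qquad u_j(z)=\lfloor4y_j(z)\rfloor .$$
The number $\alpha_{j,i}(z)$ lies in $\{0,\dots,H-1\}$ and depends on $z$ only through $z\bmod\pi_i$.

Call $z$ *clean* if $u_j(z)\in\{1,2\}$ for all $j\le m+1$. A clean number $z$ *displays* the word $w\in\{0,1\}^m$ with $w_j=u_j(z)-1$.

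**Lemma 4.** As $z$ increases through the clean numbers below $M$, the displayed word is lexicographically non-decreasing and takes every value in $\{0,1\}^m$. The number $M-1$ is not clean.

*Proof.* Let $0\le z<M$. Put $f_j=\{4^{j-1}z/M\}$ and $D_j=\lfloor4f_j\rfloor$. Then $D_j$ is the $j$-th base-4 digit of $z/M$, and $4f_j=D_j+f_{j+1}$.

By the Chinese remainder theorem, $\sum_ic_iM/\pi_i\equiv1\pmod M$. So $\sum_ic_i/\pi_i$ and $1/M$ differ by an integer. Each of the $r$ roundings in $y_j$ loses less than $1/H$, and therefore
$$\|y_j-f_j\|<1/32. \tag{1}$$
The distance from $f_j$ to the nearest multiple of $1/4$ is $\|f_{j+1}\|/4$. Together with (1), this gives
$$\|f_{j+1}\|\ge1/8\quad\Longrightarrow\quad u_j=D_j. \tag{2}$$

Suppose that $z$ is clean. For $j\le m$ we have $y_{j+1}\in[1/4,3/4)$, so $\|f_{j+1}\|\ge1/8$ by (1). Hence $u_j=D_j$ for all $j\le m$. The first $m$ digits of $z/M$ are lexicographically non-decreasing in $z$, which proves monotonicity. The first digit of $(M-1)/M$ is 3, so $M-1$ is not clean.

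Now let $w\in\{0,1\}^m$. Require $D_j=w_j+1$ for all $j\le m$, and $f_{m+1}\in[3/8,5/8]$. These conditions describe a closed interval of values $z/M$ of length $4^{-m-1}$. Since $M\ge2^r=4^{m+1}$, some $z<M$ meets them. For this $z$, all of $f_1,\dots,f_{m+1}$ lie in $[1/4,3/4]$. By (2), $u_j=w_j+1$ for $j\le m$. By (1), $u_{m+1}\in\{1,2\}$. Thus $z$ is clean and displays $w$. ∎

Next, let
$$\Phi=Q_1x_1\cdots Q_mx_m\,\chi,\qquad \chi=C_1\wedge\dots\wedge C_k,$$
be a quantified Boolean formula with clauses $C_1,\dots,C_k$, where $k\ge1$. Short-circuit evaluation of $\Phi$ can be carried out on the displayed words while remembering only one index.

For a binary word $v$ of length at most $m$, let $\mathrm{val}(v)$ be the truth value obtained by assigning $v$ to the first $|v|$ variables and quantifying the others as in $\Phi$. Call the value 0 *neutral* at level $j$ if $Q_j=\exists$, and the value 1 neutral at level $j$ if $Q_j=\forall$. For $|v|=j-1$,
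$$\mathrm{val}(v)=\begin{cases}\mathrm{val}(v1)&\text{if }\mathrm{val}(v0)\text{ is neutral at level }j,\\ \mathrm{val}(v0)&\text{otherwise.}\end{cases} \tag{3}$$
For $w\in\{0,1\}^m$, let $\mathrm{next}(w)$ be the largest $j$ such that $w_j=0$ and $\chi(w)$ is neutral at level $j$. If there is no such $j$, let $\mathrm{next}(w)=0$.

Consider the following procedure, whose register $J$ is initially 0. For $z=0,1,2,\dots$:

1. Skip $z$ if it is not clean. Otherwise, let $w$ be the word it displays.
2. Skip $z$ if $J>0$ and $w_J=0$.
3. *Examine* $w$: if $\mathrm{next}(w)=0$, stop with answer $\chi(w)$. Otherwise, set $J:=\mathrm{next}(w)$.

**Lemma 5.** The procedure stops at some $z\le M-2$, and its answer is the truth value of $\Phi$.

*Proof.* Call $w$ *live* if, whenever $w_i=1$, the value $\mathrm{val}(w_1\cdots w_{i-1}0)$ is neutral at level $i$. By Lemma 4, the first examined word is $0^m$, which is live.

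Suppose that a live word $w$ is examined at some $z<M$, and let $j=\mathrm{next}(w)$. We claim that
$$\mathrm{val}(w_1\cdots w_i)=\chi(w)\qquad\text{for all } j\le i\le m.$$
This is clear for $i=m$. Assume it for some $i>j$. If $w_i=1$, liveness and (3) give the claim for $i-1$. If $w_i=0$, the maximality of $j$ shows that $\chi(w)$ is not neutral at level $i$, and (3) again gives the claim for $i-1$.

If $j=0$, the claim says that the answer is correct. If $j>0$, it shows that
$$w'=w_1\cdots w_{j-1}10^{m-j}$$
is live. Moreover, $w'$ is the least word above $w$ whose $j$-th bit is 1. By Lemma 4, it is the next word to be examined, and this happens before $z$ reaches $M$.

The examined words increase strictly, so the procedure stops at a clean number below $M$. That number is not $M-1$. ∎

We now feed the procedure from a stream. *Round* $z$ consists of $k$ copies of the list
$$\alpha_{1,1}(z),\dots,\alpha_{1,r}(z),\ \ \dots,\ \ \alpha_{m+1,1}(z),\dots,\alpha_{m+1,r}(z).$$
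It has length $\ell=k(m+1)r$. Let $\gamma_0\gamma_1\gamma_2\cdots$ be the concatenation of the rounds $0,1,2,\dots$.

The procedure is implemented by a deterministic automaton $\mathcal A$ over $\{0,\dots,H-1\}$ with two absorbing states, $\mathsf{yes}$ and $\mathsf{no}$. The automaton uses the $c$-th copy of the list to evaluate $C_c$. It stores:

- its position in the round, and the register $J$;
- a running sum modulo $H$, from which it obtains each digit $u_j$;
- four bits, recording cleanness, $w_J$, whether the current clause is satisfied, and whether all earlier clauses were satisfied;
- for each of the two truth values, the largest $j$ seen so far such that $w_j=0$ and this value is neutral at level $j$.

At the end of a round, these data suffice to perform steps 1–3. Thus $\mathcal A$ has polynomially many states, and its transition function $\delta$ is computable in polynomial time. By Lemma 5, after $M-1$ rounds it is in $\mathsf{yes}$ if $\Phi$ is true, and in $\mathsf{no}$ otherwise.

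**Lemma 6.** $\mathrm{MC}(\mathsf{AF}\,\mathsf Kp)$ is PSPACE-hard, even for one agent with two observations.

*Proof.* Divide time into *slots* of $H+1$ steps, so that a round takes $L=\ell(H+1)$ steps. For $t=\sigma(H+1)+h$ with $0\le h\le H$, put
$$b_t=1\ \text{ if }h=\gamma_\sigma,\qquad b_t=0\ \text{ otherwise.}$$
Every slot contains exactly one time with $b_t=1$, and this is never its last step. A slot *belongs to* $i$ if its position in the round is that of a number $\alpha_{j,i}(z)$.

The environment is the disjoint union of a *clock* and a *reader*. Some of their states are *marked*.

**The clock.** For each $i\le r$ there is a cycle with states $(i,0),\dots,(i,\pi_iL-1)$, of which $(i,0)$ is initial. The state $(i,t)$ is marked if $b_t=1$ and the slot of $t$ belongs to $i$. This condition has period $\pi_iL$ in $t$, because $\alpha_{j,i}(z)$ has period $\pi_i$ in $z$. Hence, for every $t\ge0$:

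> (C) The set $S_t$ contains exactly $r\ge2$ clock states. Exactly one of them is marked if $b_t=1$, and none is marked if $b_t=0$.

**The reader.** Its states are the triples $(\theta,g,h)$, where $\theta$ is a state of $\mathcal A$, $0\le g<H$, and $0\le h\le H$. The initial states are the triples $(\theta_0,g,0)$, where $\theta_0$ is the initial state of $\mathcal A$. The transitions are
$$(\theta,g,h)\to(\theta,g,h+1)\ \text{ for }h<H,\qquad(\theta,g,H)\to(\delta(\theta,g),g',0)\ \text{ for all }g'.$$
A reader state is marked if $h=g$.

Thus a reader run guesses one number $g$ per slot and passes it to $\mathcal A$. We say that the run *lies* at time $t$ if it is in a marked state although $b_t=0$. It lies during slot $\sigma$ exactly if its guess differs from $\gamma_\sigma$. So precisely one reader run never lies; we call it *honest*.

Let $t^*=LM-1$. At every time $t\equiv t^*\pmod{LM}$, the honest run is in a state $(\mathsf{yes},g,H)$ if $\Phi$ is true, and in a state $(\mathsf{no},g,H)$ if $\Phi$ is false.

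**Observations and labels.** The observation is 1 in all marked states and in the states $(\mathsf{no},g,H)$. It is 0 elsewhere. The proposition $p$ is false in the states $(\mathsf{no},g,H)$ and in all clock states other than the last states $(i,\pi_iL-1)$. It is true elsewhere.

The environment has polynomial size and can be constructed in polynomial time. We determine where $\mathsf Kp$ holds.

1. *At a point $(s,t)$ with $s$ a marked reader state, $\mathsf Kp$ holds iff $b_t=0$.* Here $t$ is not the last step of a slot. The states in $S_t$ with observation 1 are therefore the marked ones. Marked reader states satisfy $p$. Marked clock states do not, since the last state of a cycle is unmarked. Now apply (C).

2. *At a point $(s,t)$ with observation 0, $\mathsf Kp$ holds iff $t\equiv t^*\pmod{LM}$.* All reader states with observation 0 satisfy $p$. So $\mathsf Kp$ holds iff every unmarked clock state in $S_t$ is the last state of its cycle. If $t$ is not the last step of a slot, this fails by (C). Otherwise all clock states in $S_t$ are unmarked. The condition then says that $t\equiv-1\pmod{\pi_iL}$ for all $i$, that is, $t\equiv-1\pmod{LM}$.

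3. *At all remaining points, $\mathsf Kp$ fails*, because $p$ itself is false there.

**Correctness.** Suppose that $\Phi$ is true. Every clock run has observation 0 at time $t^*$, and so does the honest run. These runs satisfy $\mathsf Kp$ at time $t^*$ by item 2. Every other run lies at some time, and satisfies $\mathsf Kp$ at that time by item 1. Hence $\mathcal E\models\mathsf{AF}\,\mathsf Kp$.

Suppose that $\Phi$ is false, and follow the honest run. In marked states, $\mathsf Kp$ fails by item 1. At times congruent to $t^*$ modulo $LM$, the run is in a state $(\mathsf{no},g,H)$. So whenever its observation is 0, $\mathsf Kp$ fails by item 2. Item 3 covers its remaining points. Hence $\mathcal E\not\models\mathsf{AF}\,\mathsf Kp$. ∎

The matching upper bound is known [5, 13]. We include the short argument for fixed formulas.

**Lemma 7.** $\mathrm{MC}(\varphi)$ is in PSPACE for every $\mathrm{CTL}^*\mathrm K$ formula $\varphi$.

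*Proof.* Keep the points with time below $N+\Lambda$, and redirect transitions into time $N+\Lambda$ to time $N$. By Lemma 3, this preserves the truth of state formulas. Points of the resulting finite structure have polynomial-size descriptions, and its transitions can be tested in polynomial time.

We argue by induction on state subformulas. The operators $\mathsf K_a$ and $\mathsf C_G$ require inspecting at most $n$ points with the same time. For $\mathsf E\psi$, treat the maximal state subformulas of $\psi$ as propositions and take a Büchi automaton for $\psi$ [18]. Guess an accepting lasso in the product, one step at a time, evaluating those propositions by the induction hypothesis. Savitch's theorem removes the nondeterminism. ∎

**Theorem 8.** $\mathrm{MC}(\mathsf{AF}\,\mathsf Kp)$ is PSPACE-complete. Consequently, the model complexity of LTLK, CTLK, and $\mathrm{CTL}^*\mathrm K$ under the clock semantics is PSPACE-complete.

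*Proof.* Combine Lemmas 6 and 7. ∎

### 4.2 The Remaining Operators

Relabelling the same graph yields further hard formulas. We call $p$ *static* if no transition changes its truth value. An agent is *blind* if it has only one observation.

**Lemma 9.** For one agent, $\mathrm{MC}(\varphi)$ is PSPACE-hard in each of the following cases.

1. $\varphi=p\to\mathsf{AF}\,\mathsf Kp$, with two observations and $p$ static.
2. $\varphi=\neg\mathsf E[\neg\mathsf Kp\ \mathsf U\ q]$, with two observations.
3. $\varphi=\mathsf{AF}(q\wedge\mathsf Kp)$, with a blind agent.

*Proof.* Take the clock and reader of Lemma 6. Let $Y$ consist of the marked reader states and the states $(\mathsf{yes},g,H)$. Every lying run visits $Y$ at a time with $b_t=0$. The honest run does so if and only if $\Phi$ is true.

For case 1, let $p$ hold exactly in the reader. Give observation 1 to the states in $Y$ and to the marked clock states, and observation 0 to all other states. By (C), a reader point $(s,t)$ satisfies $\mathsf Kp$ exactly if $s\in Y$ and $b_t=0$. So $\varphi$ holds if and only if $\Phi$ is true.

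For case 2, additionally let $q$ hold exactly in the reader states with first component $\mathsf{no}$. If $\Phi$ is false, the honest run reaches $q$ without ever satisfying $\mathsf Kp$. Conversely, a run that reaches $q$ without satisfying $\mathsf Kp$ beforehand has guessed all completed slots correctly. Then $\mathcal A$ reaches $\mathsf{no}$ on the true stream, so $\Phi$ is false.

For case 3, let $p$ fail exactly in the marked clock states. Let $q$ hold exactly in $Y$ and in the clock. For a blind agent, $\mathsf Kp$ now holds at time $t$ exactly if $b_t=0$. Every clock run satisfies $q\wedge\mathsf Kp$ at time $H$. All reader runs eventually satisfy it if and only if $\Phi$ is true. ∎

The operator $\mathsf{EF}$ imposes no condition on the intermediate points of a path. This lowers the complexity, regardless of how deeply it is nested with knowledge.

**Lemma 10.** $\mathrm{MC}(\varphi)$ is $\Theta_2^p$-hard for
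$$\varphi=\mathsf{EF}\big(q\wedge\mathsf{EF}(q_1\wedge\mathsf Kp)\wedge\neg\mathsf{EF}(q_2\wedge\mathsf Kp)\big).$$

*Proof.* Let $\chi_1,\dots,\chi_{2k}$ be 3CNF formulas with non-empty clauses, whose satisfiable members form an initial segment. As in [17], we encode assignments by residues: the assignment $\beta_t$ makes $x_i$ true exactly if $\pi_i$ divides $t$. Every assignment of the finitely many variables equals $\beta_t$ for infinitely many $t$.

The environment has one initial state $\iota$, and states $v_1,\dots,v_k$ and $w_1,\dots,w_{2k}$. Their transitions are
$$\iota\to v_i,\qquad v_i\to w_{2i-1},\qquad v_i\to w_{2i},\qquad w_j\to w_j.$$
For each clause $C$ of each $\chi_j$, add a cycle whose length is the product of the primes of the variables in $C$. Number its positions from 0, and add a transition from $\iota$ to position 1.

The observation is $j$ in $w_j$. It is also $j$ at position $e$ of such a cycle if $\beta_e$ falsifies $C$. All other observations are 0. The proposition $p$ labels the states $w_j$, and $q$ labels the states $v_i$. The propositions $q_1$ and $q_2$ label the $w_j$ with odd and even index, respectively.

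For $t\ge2$, we have $(w_j,t)\models\mathsf Kp$ exactly if $\beta_t$ satisfies $\chi_j$. Hence $\varphi$ holds exactly if, for some $i$, the formula $\chi_{2i-1}$ is satisfiable and $\chi_{2i}$ is not. This says that the number of satisfiable formulas is odd. ∎

**Lemma 11.** $\mathrm{MC}(\varphi)$ is in $\Theta_2^p$ for every formula $\varphi$ of $\mathrm{CTLK}(\{\mathsf{EX},\mathsf{EF}\})$.

*Proof.* List the $\mathsf{EF}$-subformulas of $\varphi$ as $\mathsf{EF}\psi_1,\dots,\mathsf{EF}\psi_\nu$, with inner formulas before outer ones. Let $T_i$ be the set of triples $(s,c,e)$ with $0\le e<c\le n$ such that some point $(s,t')$ satisfies $\psi_i$, where
$$N\le t'<N+\Lambda\qquad\text{and}\qquad t'\equiv e\pmod c.$$
Then $|T_i|\le n^3$. We claim that a point $(s,t)$ satisfies $\mathsf{EF}\psi_i$ exactly if, for some state $s'$, one of the following holds:

- (a) $(s',t+d)\models\psi_i$ for some $d\in W(s,s')$ with $d<N$;
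- (b) $(s',c,(t+d)\bmod c)\in T_i$ for some $(d,c)\in P(s,s')$.

Witnessing paths shorter than $N$ correspond to (a). For a witnessing path of length $D\ge N$, Lemma 2 supplies a pair $(d,c)$ with $D\equiv d\pmod c$. Lemma 3 moves the time $t+D$ into $[N,N+\Lambda)$ without changing its residue modulo $c$. This gives (b).

Conversely, let $t'$ be a time witnessing (b). By Lemma 3, we may add multiples of $\Lambda$ to $t'$ until $t'-t\ge N$. Since $t'-t\equiv d\pmod c$, Lemma 2 gives a path of length $t'-t$ from $s$ to $s'$. This proves the claim.

Given $T_1,\dots,T_{i-1}$, we can therefore evaluate $\psi_i$ in polynomial time at a point whose time $t$ is written in binary. We evaluate its subformulas bottom-up. Each temporal operator looks at most $N$ steps ahead, and the epistemic operators stay at the current time. So only times between $t$ and $t+N|\varphi|$ are needed. In particular, once the earlier sets are known, the time $t'$ is a polynomial-size certificate for membership in $T_i$.

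We finish with a census argument [10]. Suppose that the numbers $|T_1|,\dots,|T_{i-1}|$ are known. An NP machine can guess $|T_1|$ distinct triples with certificates, which forces it to obtain exactly $T_1$. It can then obtain $T_2,\dots,T_{i-1}$ in the same way. Thus "$|T_i|\ge\kappa$" is an NP query, and binary search finds $|T_i|$ with $O(\log n)$ queries.

After all the cardinalities have been found, one more query reconstructs the sets and evaluates $\varphi$ at the initial points. Since $\nu$ is fixed, $O(\log n)$ queries are used altogether. ∎

**Theorem 12.** Under the clock semantics, the model complexity of $\mathrm{CTLK}(T)$ is

1. in P, if $T\subseteq\{\mathsf{EX}\}$;
2. $\Theta_2^p$-complete, if $\mathsf{EF}\in T\subseteq\{\mathsf{EX},\mathsf{EF}\}$;
3. PSPACE-complete, if $T$ contains $\mathsf{EG}$ or $\mathsf{EU}$.

For LTLK, it is in P if $\mathsf X$ is the only temporal operator, and PSPACE-complete as soon as $\mathsf F$, $\mathsf G$, or $\mathsf U$ is allowed. All lower bounds hold for one agent and without common knowledge.

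*Proof.* A fixed formula with only next-time operators refers to a bounded initial interval of time. Its points and paths in this interval can be enumerated in polynomial time. Item 2 follows from Lemmas 10 and 11. Item 3 follows from Lemma 6, Lemma 9(2), and Lemma 7. In linear time, each of $\mathsf F$, $\mathsf G$, and $\mathsf U$ suffices to express $\mathsf F\,\mathsf Kp$, so Theorem 8 applies. ∎

## 5 Restricted Environments

Our hard instances for $\mathsf{AF}\,\mathsf Kp$ use two observations, and their reader branches. Neither feature can be dropped unless PSPACE equals the polynomial hierarchy.

**Proposition 13.**

1. For a blind agent, $\mathrm{MC}(\mathsf{AF}\,\mathsf Kp)$ is in NP.
2. If every state has exactly one successor, then $\mathrm{MC}(\varphi)$ is in the polynomial hierarchy for every fixed $\varphi$.

*Proof.* 1. The formula holds exactly if, for some $t$, all states of $S_t$ satisfy $p$. By Lemma 3, it suffices to guess $t<N+\Lambda$ and compute $S_t$.

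2. Each point has a unique future, so path quantifiers can be omitted. The state reached after $d$ steps is computable in polynomial time from $d$ in binary. For $d\ge N$ it has period $\Lambda$ in $d$. Together with Lemma 3, this shows that a satisfied until formula has a witness fewer than $N+\Lambda$ steps ahead.

An until operator therefore costs two quantifiers over polynomially many bits. Every other operator can be evaluated in polynomial time with an oracle for its arguments. Induction on the fixed formula gives the claim. ∎

## 6 Clock Semantics vs. Perfect Recall

For a blind agent, the sequence of observations reveals exactly the current time. The clock semantics and synchronous perfect recall then coincide, so Lemma 9(3) holds for both.

With two observations, the semantics differ sharply. Read a static proposition $p$ as a fault that is present from the start. Then $p\to\mathsf{AF}\,\mathsf Kp$ asks whether the fault is always diagnosed.

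**Corollary 14.** For static $p$, checking $p\to\mathsf{AF}\,\mathsf Kp$ is PSPACE-complete under the clock semantics. It is in P under the observational semantics and under synchronous perfect recall.

*Proof.* The first claim follows from Lemma 9(1) and Lemma 7.

Under the observational semantics, $\mathsf Kp$ holds in a state exactly if all reachable states with the same observation satisfy $p$. After computing this set, an ordinary CTL problem remains.

For perfect recall, we use the standard pair construction [14]; see also [15]. The formula fails exactly if there is a run satisfying $p$ such that each of its prefixes has the same observations as a prefix of some run satisfying $\neg p$. By König's lemma, one run satisfying $\neg p$ then matches all prefixes. Such a pair of runs exists exactly if, in the graph of pairs of equally observed states, a cycle is reachable from an initial pair whose first state satisfies $p$ and whose second does not. This can be checked in polynomial time. ∎

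## 7 Conclusion

We determined the model complexity of knowledge and time under the clock semantics. One knowledge operator under one eventuality already reaches PSPACE. In branching time, allowing only $\mathsf{EX}$ and $\mathsf{EF}$ keeps every fixed formula in $\Theta_2^p$. The following questions remain.

1. Theorem 12 classifies sets of operators. Is there an effective classification of $\mathrm{MC}(\varphi)$ for individual formulas?
2. When the formula is part of the input, the proof of Lemma 11 places $\mathrm{CTLK}(\{\mathsf{EX},\mathsf{EF}\})$ in $\mathrm P^{\mathrm{NP}}$. Is this bound tight?
3. Our reduction postpones knowledge for exponentially many steps. Which natural classes of environments guarantee that knowledge, if it is attained at all, is attained within polynomially many steps?

## References

[1] L. Bozzelli, B. Maubert, and A. Murano. On the complexity of model checking knowledge and time. *ACM Transactions on Computational Logic* 25(1), 2024.

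[2] J.-Y. Cai and M. Furst. PSPACE survives constant-width bottlenecks. *International Journal of Foundations of Computer Science* 2(1), 1991.

[3] A. Chiu, G. Davida, and B. Litow. Division in logspace-uniform NC¹. *RAIRO Theoretical Informatics and Applications* 35(3), 2001.

[4] M. Chrobak. Finite automata and unary languages. *Theoretical Computer Science* 47, 1986.

[5] K. Engelhardt, P. Gammie, and R. van der Meyden. Model checking knowledge and linear time: PSPACE cases. *LFCS*, 2007.

[6] R. Fagin, J. Y. Halpern, Y. Moses, and M. Y. Vardi. *Reasoning About Knowledge*. MIT Press, 1995.

[7] P. Gammie and R. van der Meyden. MCK: Model checking the logic of knowledge. *CAV*, 2004.

[8] S. Göller and M. Lohrey. Branching-time model checking of one-counter processes. *STACS*, 2010. arXiv:0909.1102.

[9] S. Göller, R. Mayr, and A. W. To. On the computational complexity of verifying one-counter processes. *LICS*, 2009.

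[10] L. A. Hemachandra. The strong exponential hierarchy collapses. *Journal of Computer and System Sciences* 39(3), 1989.

[11] U. Hertrampf, C. Lautemann, T. Schwentick, H. Vollmer, and K. W. Wagner. On the power of polynomial time bit-reductions. *Structure in Complexity Theory*, 1993.

[12] W. Hesse, E. Allender, and D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *Journal of Computer and System Sciences* 65(4), 2002.

[13] X. Huang and R. van der Meyden. The complexity of epistemic model checking: Clock semantics and branching time. *ECAI*, 2010.

[14] S. Jiang, Z. Huang, V. Chandra, and R. Kumar. A polynomial algorithm for testing diagnosability of discrete-event systems. *IEEE Transactions on Automatic Control* 46(8), 2001.

[15] T.-S. Yoo and S. Lafortune. Polynomial-time verification of diagnosability of partially observed discrete-event systems. *IEEE Transactions on Automatic Control* 47(9), 2002.

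[16] R. van der Meyden and N. V. Shilov. Model checking knowledge and time in systems with perfect recall. *FSTTCS*, 1999.

[17] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.

[18] M. Y. Vardi and P. Wolper. An automata-theoretic approach to automatic program verification. *LICS*, 1986.

[19] K. W. Wagner. More complicated questions about maxima and minima, and some closures of NP. *Theoretical Computer Science* 51, 1987.
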